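\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand\para{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\parref[1]{\textup{(\ref{#1})}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newcommand\A{\mathbf A}
\newcommand\B{\mathbf B}
\newcommand\G{\mathbf G}
\newcommand\R{\mathbf R}
\newcommand\sO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fm{\mathfrak m}
\newcommand\an{{\mathrm{an}}}
\newcommand\rat{{\mathrm{rat}}}
\newcommand\angles[1]{\langle #1\rangle}
\newcommand\ext{\rightsquigarrow}
\DeclareMathOperator\val{val}
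\DeclareMathOperator\trop{trop}
\DeclareMathOperator\Trop{Trop}
\DeclareMathOperator\inn{in}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\coker{coker}

\title[Rational approximation and analytic tropical varieties]{Rational approximation, polytopal domains, and the algebraization of analytic tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two approximation theorems for a polytopal domain $U_P$ over an arbitrary complete, nontrivially valued non-Archimedean field. The first is a Runge theorem: an analytic map from $U_P$ to an affine rational variety with arbitrary singularities, landing generically in a rational chart, is a uniform limit of rational maps without poles on $U_P$. The second says that any finite system of convergent Laurent series, however degenerate, can be replaced by a system of Laurent polynomials without changing any initial degeneration of any subsystem. In particular, every analytic tropical variety over a polytope is the restriction of an algebraic one. We show that the statement about initial degenerations fails on the closed polydisc.
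\end{abstract}

\maketitle

\section{Introduction}

\para\label{par:first}
Tropical geometry can be done with polynomials or with convergent power series. The analytic theory was introduced by Einsiedler--Kapranov--Lind~\cite{EKL} and Gubler~\cite{Gub}, and was developed by Rabinoff~\cite{Rab}. Rabinoff proves his higher-dimensional theorem of the Newton polygon by replacing power series with polynomials having the same number of zeros. This works because the zero scheme in question is a finite complete intersection. We show that the passage from series to polynomials is possible with no hypothesis on the zero scheme.

Let $K$ be a field, complete for a nontrivial non-Archimedean valuation, and let $\Gamma=\val(\bar K^\times)$. Let $P\subset\R^n$ be an integral $\Gamma$-affine polytope and let $U_P=\trop^{-1}(P)$ be the associated affinoid subdomain of the torus $T=\G_m^n$. There are two main results.
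\begin{enumerate}
\item \textbf{A Runge theorem for rational varieties.} Let $X$ be an affine variety, possibly singular, and let $X_0\subset X$ be an open subset isomorphic to an open subset of an affine space. We will show~\parref{thm:runge} that every analytic map $U_P\to X^\an$ whose image meets $X_0$ is a uniform limit of rational maps $T\dashrightarrow X$ that are regular on $U_P$.
\item \textbf{Analytic tropical varieties over a polytope are algebraic.} Let $f_1,\ldots,f_s$ be analytic functions on $U_P$. We will show~\parref{thm:main} that there are Laurent polynomials $g_1,\ldots,g_s$, arbitrarily close to them, such that for every $I\subset\{1,\ldots,s\}$ the spaces $V(f_i:i\in I)$ and $V(g_i:i\in I)$ have the same initial degeneration at every point of $P$. In particular, for every closed analytic subspace $Y\subset U_P$ there is a closed subscheme $X\subset T$ with $\Trop(Y)=\Trop(X)\cap P$, including multiplicities.
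\end{enumerate}

\para
To see the difficulty in~(\ref{par:first},ii), let $f_1,f_2,f_3$ be the maximal minors of a general $2\times3$ matrix of power series. They define a subspace of codimension two, whereas three general nearby polynomials define one of codimension three. Here one should truncate the matrix and not its minors. An arbitrary ideal has no such description. One has to approximate a row $f$ of generators together with a matrix $S$ of syzygies, keeping the equation $fS=0$.

Artin approximation solves this equation in algebraic functions. The resulting subspace is only one branch of an algebraic subscheme of $T$. The other branches may also pass through $U_P$, and then they change the tropicalization. So we need a solution in \emph{rational} functions. A general system of equations has no such approximate solutions: a nonconstant map from a disc to an elliptic curve is not a limit of rational maps. But $fS=0$ can be solved rationally for one row of $S$, so~(\ref{par:first},i) applies.

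\para
The proof of~(\ref{par:first},i) runs as follows. In a rational chart the given map is meromorphic, and its regularity is a condition along a divisor $Z\subset U_P$. The condition says that certain functions map $Z$ into a certain scheme $W$, which need not be rational. We approximate the pair $(Z,\,Z\to W)$ by a branch of an algebraic pair, and we must then move the other branches out of $U_P$.

On a polydisc this can be done, because $Z$ is finite over a coordinate hyperplane and its sheets can be translated separately. A polytopal domain does not come with such a projection. The main step is therefore an extension theorem~\parref{thm:extension}: after an automorphism close to the identity, a divisor defined near $U_P$ extends \emph{exactly} to a large polydisc. We prove this by extending across one facet of $P$ at a time, using induction on $\dim(P)$.

\para
Theorem~\parref{thm:main} transfers results from the algebraic theory to the analytic one. We illustrate this with the lifting theorem of Osserman and Payne~\parref{cor:lifting}, in the direction suggested in~\cite[Remark~11.11]{Rab}, and with a Lefschetz principle~\parref{cor:lefschetz}. The hypotheses on $P$ are needed. Convexity cannot be dropped~\parref{eg:nonconvex}, and there is a smooth closed subspace of a polydisc whose initial degenerations are not those of any scheme~\parref{thm:counter}. Our methods give no bound on the degrees of the polynomials $g_i$.

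\para
The paper is organized as follows. In \S\ref{sec:domains} we recall the domains to be used and prove a splitting lemma for automorphisms. The extension theorem is proved in \S\ref{sec:extension}. In \S\ref{sec:polydisc} we recall approximation by algebraic functions and remove the unwanted branches on a polydisc. These results are combined in \S\ref{sec:runge} to give the Runge theorem. In \S\ref{sec:continuity} we prove that initial degenerations are unchanged by a small perturbation of a presentation, uniformly on $P$. We deduce the tropical statements in \S\ref{sec:tropical} and give the counterexamples in \S\ref{sec:counter}.

\para\textbf{Algebraic approximation in the literature.}
Mikami~\cite{Mik} has shown that an analytic subvariety of the whole torus is algebraic if its tropicalization is a finite union of polyhedra. Subspaces of $U_P$ are usually not algebraic, so our problem is a different one. He~\cite{He} has proved a lifting theorem for intersections in polytopal domains. Non-Archimedean approximation by algebraic or overconvergent functions goes back to Elkik~\cite{Elk} and Bosch~\cite{Bos}, and we claim no novelty for~\parref{lem:nash}. Over the complex numbers, Nash approximation is due to Demailly--Lempert--Shiffman~\cite{DLS} and Lempert~\cite{Lem}. Rational approximation of maps to homogeneous spaces is treated by Bochnak--Kucharz~\cite{BK}.

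Several of our arguments have models elsewhere. Proposition~\parref{prop:polydisc} is a relative of Bilski's theorem~\cite{Bil} on complex analytic sets with proper projection, and of the presentation lemmas of Lindel and Gabber. The splitting lemma~\parref{lem:split} is a non-Archimedean form of one of Forstneri\v c~\cite{For}. Crossing one facet at a time is suggested by Gubeladze's proof of Anderson's conjecture~\cite{Gdz}. The changes of variables in~\parref{lem:push} are those of Nagata and Suslin. The counterexample uses von Staudt constructions, which were applied to tropical realizability by Katz and Payne~\cite{KP}.

\para\textbf{Notation.}
We write $|\cdot|=\exp(-\val(\cdot))$, and $\sO_K\supset\fm_K$ for the valuation ring and its maximal ideal. The coordinates on $T$ are $x_1,\ldots,x_n$, and $\trop=(\val x_1,\ldots,\val x_n)$. All polyhedra are nonempty and integral $\Gamma$-affine, but need not have dimension $n$. The letters $\delta,\eta$ denote positive elements of $\Gamma$. The norm of a vector or a matrix is the largest norm of its entries. Analytic spaces are rigid spaces in the sense of~\cite{BGR}.

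\section{Polytopal domains and small automorphisms}\label{sec:domains}

\para
It will be convenient to treat polytopal domains and polydiscs together. We call $P\subset\R^n$ \emph{standard} if, after permuting coordinates, $P=\prod_{i\le d}[r_i,\infty)\times P'$ with $P'\subset\R^{n-d}$ a polytope. Then $x_1,\ldots,x_d$ are the \emph{disc coordinates}, and we put $R_P=K[x_1,\ldots,x_d,x_{d+1}^{\pm1},\ldots,x_n^{\pm1}]$. For $f=\sum a_ux^u$ set
\[ |f|_v=\max_u|a_u|e^{-\angles{u,v}},\qquad |f|_P=\max\{|f|_v: v\text{ a vertex of }P\}. \]
The terms attaining $|f|_v$ are called \emph{maximal at $v$}.

The completion $A_P$ of $R_P$ for $|\cdot|_P$ is an affinoid algebra with supremum norm $|\cdot|_P$, and $U_P=\Sp(A_P)$ is an affinoid subdomain of $(\Spec R_P)^\an$ \cite[Proposition~6.9]{Rab}. Hence $R_P\to A_P$ is flat and induces isomorphisms of completed local rings at the maximal ideals of $A_P$. Each $|\cdot|_v$ is multiplicative, so $A_P$ is a domain. We let
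\[ A_P^\rat=A_P\cap K(x_1,\ldots,x_n)\subset\Frac(A_P). \]
A \emph{thickening} of $P$ is a standard polyhedron $P^\delta=P+[-\delta,\delta]^n$. If $f$ converges on a thickening then $|f|_{P^\delta}\to|f|_P$ as $\delta\to0$. An \emph{orthant} is a polyhedron $[r,\infty)^n$ with $r\in\val(K^\times)$; after scaling, its algebra is a Tate algebra.

\begin{lem}\label{lem:basic}
Let $P$ be standard.
\begin{enumerate}
\item If $h_k\to h\ne0$ and $h_kq_k\to hq$ in $A_P$, then $q_k\to q$.
\item A finite $R_P$-module $N$ with $N\otimes A_P=0$ is annihilated by elements $s\in R_P$ with $|s-1|_P$ arbitrarily small.
\item Finitely many elements of $A_P^\rat$ have a common denominator $s\in R_P$ with $|s-1|_P$ arbitrarily small.
\end{enumerate}
\end{lem}

\begin{proof}
At each vertex $v$ we have $|q_k-q|_v=|h_kq_k-h_kq|_v/|h_k|_v\to0$, which gives~(i). In~(ii) the annihilator of $N$ generates the unit ideal of $A_P$. Write $1=\sum a_is_i$ with $s_iN=0$ and approximate the $a_i$ by elements of $R_P$. For~(iii), if $p/q\in A_P$ then~(ii) applies to $(p,q)/(q)$ by flatness.
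\end{proof}

\para\label{par:small}
Let $\mu(P)$ be the least of the numbers $e^{-v_i}$, for $1\le i\le n$ and $v$ a vertex of $P$. For $a\in A_P^n$ with $|a|_P<\mu(P)$, let $\gamma_a$ be the substitution $x\mapsto x+a$. Binomial expansion of each monomial gives
\[ |\gamma_a^*g-g|_P\le\mu(P)^{-1}|a|_P\,|g|_P\qquad(g\in A_P). \]
Thus $\gamma_a$ is an automorphism of $U_P$. We call it a \emph{small automorphism} of \emph{size} $|a|_P$. Its inverse is small of the same size, and $\gamma_a\gamma_b=\gamma_c$ with $|c-a-b|_P\le\mu(P)^{-1}|a|_P|b|_P$. If $Q\subset P$ is standard and $|a|_P<\mu(Q)$, then $\gamma_a$ restricts to a small automorphism of $U_Q$. In each argument below the vertices of all polyhedra stay in a bounded set, and sizes are tacitly small enough for these restrictions to exist.

\begin{defn}
Let $Q$ be standard. Let $\ell$ be a nonzero integral linear form which is either $\pm v_i$ or does not involve the disc coordinates. For $b\in\Gamma\cap\ell(Q)$, the standard polyhedra
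\[ Q_1=Q\cap\{\ell\le b\},\qquad Q_0=Q\cap\{\ell=b\},\qquad Q_2=Q\cap\{\ell\ge b\} \]
form a \emph{cut} of $Q$. Then $\{U_{Q_1},U_{Q_2}\}$ is an admissible cover of $U_Q$ with intersection $U_{Q_0}$.
\end{defn}

\begin{lem}[Splitting lemma]\label{lem:split}
Given a cut, let $\gamma$ be a small automorphism of $U_{Q_0}$ of size $\epsilon<\mu=\min_i\mu(Q_i)$. There are small automorphisms $\beta_i$ of $U_{Q_i}$, $i=1,2$, of size at most $\epsilon$, such that $\beta_1=\beta_2\gamma$ on $U_{Q_0}$.
\end{lem}

\begin{proof}
Let $x^u\in A_{Q_0}$. The infimum of $\angles{u,\cdot}$ on $Q_0$ equals its infimum on $Q_1$ or on $Q_2$. Otherwise there would be a point with smaller value on each side, and the segment joining them would cross $Q_0$. Sorting monomials accordingly, we can write any $a\in A_{Q_0}^n$ as $a_1-a_2$ with $a_i\in A_{Q_i}^n$ and $|a_i|_{Q_i}\le|a|_{Q_0}$.

If $\gamma=\gamma_a$, then $\gamma_{a_2}\gamma\gamma_{a_1}^{-1}$ has size at most $\epsilon^2/\mu$ by~\parref{par:small}. Repeat the construction with this automorphism, and so on. The sizes tend to zero, so the successive composites of the $\gamma_{a_i}$ converge to small automorphisms $\beta_i$ with $\beta_2\gamma\beta_1^{-1}=\mathrm{id}$.
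\end{proof}

\section{Extension of analytic divisors}\label{sec:extension}

\para
In this section we extend a divisor, together with a map defined on it, from a polytopal domain to a polydisc. Fix an affine $K$-scheme $W$ of finite type. A \emph{marked divisor} on a rigid space is a pair $D=(Z,\phi)$, where $Z$ is an effective Cartier divisor and $\phi:Z\to W^\an$ is a morphism. The divisor may be empty or non-reduced. Marked divisors can be restricted to admissible open subsets, transported by isomorphisms, and glued along admissible covers.

\begin{defn}
For standard polyhedra $P\subset Q$ we write $P\ext Q$ if the following holds. Given a marked divisor $D$ on some $U_{P^{\delta_0}}$ and given $\epsilon>0$, there are $\delta\le\delta_0$, a small automorphism $\gamma$ of $U_{P^\delta}$ of size less than $\epsilon$, and a marked divisor on $U_{Q^\delta}$ whose restriction to $U_{P^\delta}$ is $\gamma(D)$.
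\end{defn}

This relation is transitive. If $P\ext Q$ and $P\subset Q'\subset Q$ with $Q'$ standard, then $P\ext Q'$. For polytopes the relation is invariant under $\mathrm{GL}_n(\mathbf Z)$, by the estimate in~\parref{par:small} applied to monomials.

\begin{thm}[Extension theorem]\label{thm:extension}
Let $P$ be a polytope and let $Q\supset P$ be a standard polyhedron. Then $P\ext Q$.
\end{thm}

The first lemma says that extension across a facet can be tested on the facet.

\begin{lem}\label{lem:cut}
Let $Q_1,Q_0,Q_2$ be a cut of $Q$. If $Q_0\ext Q_2$ then $Q_1\ext Q$.
\end{lem}

\begin{proof}
Let $D$ be given on a thickening of $Q_1$. By hypothesis there are $\delta_1$, a marked divisor $D_2$ on $U_{Q_2^{\delta_1}}$, and a small automorphism $\gamma$ of size less than $\epsilon$, with $\gamma(D)=D_2$ on $U_{Q_0^{\delta_1}}$. Cut $Q^\delta$ along $\{\ell=b+\delta\}$ into $Q_1',Q_0',Q_2'$. For small $\delta$ we have $Q_i'\subset Q_i^{\delta_1}$ for each $i$, by compactness. Also $Q_1'$ contains a thickening of $Q_1$.

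By~\parref{lem:split} we can write $\beta_1=\beta_2\gamma$ on $U_{Q_0'}$. Then $\beta_1(D)$ on $U_{Q_1'}$ and $\beta_2(D_2)$ on $U_{Q_2'}$ agree on the overlap, so they glue to a marked divisor on $U_{Q^\delta}$.
\end{proof}

The second lemma starts the induction. The idea is to translate the divisor out of the domain, in a direction in which it has no boundary, just after $x_n$ leaves its original range.

\begin{lem}\label{lem:push}
Let $P'\subset\R^{n-1}$ be a product of points and of half-lines $[r_i,\infty)$ with $r_i\in\val(K^\times)$. Let $J\subset J'$ be standard subsets of $\R$. Then $P'\times J\ext P'\times J'$.
\end{lem}

\begin{proof}
By transitivity we may move one endpoint of $J$ at a time. We first move the left endpoint $r$. Write $s=x_n$, and let $w$ be the vertex of $P'$. Let $D=(Z,\phi)$ be given on the $\delta_0$-thickening of $P'\times J$, and let $f\ne0$ belong to the ideal of $Z$. We may assume that $J'$ contains $r-\delta_0$.

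Only finitely many terms of $f$ are maximal somewhere on $\{w\}\times[r-\delta_0,r]$. Hence there is $\rho\in\Gamma\cap(r-\delta_0,r)$ such that the sum of the terms maximal at $v=(w,\rho)$ has the form $g(x_1,\ldots,x_{n-1})s^k$. If $n=1$, then $Z$ misses the circle $\val s=\rho$, and we continue $D$ beyond that circle by the empty divisor. Suppose $n\ge2$.

\textbf{Step 1: a change of variables.} Call $x_i$, $i<n$, a \emph{circle coordinate} if the $i$th factor of $P'$ is a point. Renumber so that $y=x_1$ is a circle coordinate if there is one. Choose $\tilde y=cy^d$ with $c\in K^\times$, $d\ge1$ and $|\tilde y|_v=1$. For each disc coordinate $x_i$ choose $c_i\in K$ with $\val c_i=r_i$. For a large integer $N$, define an automorphism $\alpha$ fixing $y$ and $s$ by
\[ \alpha^*x_i=\begin{cases}x_i\,\tilde y^{N^i}&\text{if $x_i$ is a circle coordinate,}\\ x_i+c_i(\tilde y^{N^i}+\tilde y^{-N^i})&\text{if $x_i$ is a disc coordinate,}\end{cases}\qquad 1<i<n. \]
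The negative power is omitted if $y$ is a disc coordinate.

The map $\alpha^*$ preserves $|\cdot|_v$. Both $\alpha$ and $\alpha^{-1}$ carry $U_{P'^{\delta}}$ into $U_{P'^{C\delta}}$ for a fixed integer $C$. So if the sizes of a sequence of small automorphisms of a fixed thickening tend to zero, the same is true of their conjugates by $\alpha$ on a smaller thickening. Step~3 will produce such a sequence. We may therefore replace $D$ by $\alpha^{-1}(D)$ and $f$ by $\alpha^*f$. These are defined over $P'^{\delta_1}\times J^{\delta_0}$ for some $\delta_1$.

For a monomial $x^u$ of $g$, the part of $\alpha^*x^u$ of highest degree in $y$ is a single term. It has norm $|x^u|_v$, has degree $u_1+d\sum_{1<i<n}N^iu_i$, and involves none of the disc coordinates $x_i$ with $1<i<n$. For large $N$ these degrees are distinct. Hence exactly one term of the new $f$ that is maximal at $v$ has highest degree in $y$, and it involves none of those disc coordinates. If $y$ is a circle coordinate, the same holds for the lowest degree.

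\textbf{Step 2: $Z$ has no boundary in the direction of $y$.} Write $P'=P'_1\times P''$, where $P'_1$ is the factor corresponding to $y$. For small $\eta$, the term of highest degree found in Step~1 is the only maximal term of $f$ at $v-(\eta,0,\ldots,0)$. This persists at nearby points, and when the absolute values of the disc coordinates $x_i$, $1<i<n$, are decreased. The term of lowest degree plays the same role at $v+(\eta,0,\ldots,0)$ when $y$ is a circle coordinate.

Put $I=(P'_1)^\eta$ and $J_0=[\rho-\delta,\rho+\delta]$. For small $\delta\le\eta$, it follows that $f$ has no zeros over $\partial I\times P''^{\delta}\times J_0$. Consider the restriction of $D$ to $U_{\Omega\times J_0}$, where $\Omega=I\times P''^{\delta}$. Gluing it to the empty divisor, we may regard it as a marked divisor $D_0$ on
\[ \A^{1,\an}\times U_{P''^{\delta}\times J_0}. \]

\textbf{Step 3: translation.} Write $J'^{\delta}=J_-\cup J_0\cup J_+$, where $J_-$ and $J_+$ are the closed intervals adjacent to $J_0$ on the left and on the right. We take $\delta$ so small that $J^\delta\subset J_+$. Choose $\lambda=c's^{d'}$ with $c'\in K^\times$, $d'\ge1$ and $\val\lambda=d'(\val s-\rho)$. Let $\tau$ be the translation $y\mapsto y+\lambda^M$.

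Over $J_+$ we have $\lambda^M\to0$ as $M\to\infty$. So $\tau$ is a small automorphism of $U_{\Omega\times J_+}$ whose size tends to zero. Where $\val s=\rho-\delta$ we have $|\lambda^M|\to\infty$, so for large $M$ the divisor $\tau(D_0)$ misses $U_{\Omega\times\{\rho-\delta\}}$. Thus the three marked divisors
\[ \emptyset\ \text{ on }U_{\Omega\times J_-},\qquad\tau(D_0)\ \text{ restricted to }U_{\Omega\times J_0},\qquad\tau(D)\ \text{ on }U_{\Omega\times J_+} \]
agree on overlaps. They glue to the required extension.

To move a finite right endpoint of $J$, choose $\rho$ slightly to its right, interchange $J_-$ and $J_+$, and replace $\lambda$ by $\lambda^{-1}$. The piece carrying the empty divisor may now be a disc in the variable $s$. This is harmless, since $\lambda^{-1}$ is not used there.
\end{proof}

\begin{lem}\label{lem:box}
Let $P$ be a product of compact intervals and of half-lines $[r_i,\infty)$ with $r_i\in\val(K^\times)$. Then $P\ext Q$ for every orthant $Q=[r_0,\infty)^n$ containing $P$.
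\end{lem}

\begin{proof}
We induct on the number $k$ of compact factors of positive length. If $k=0$, apply~\parref{lem:push} to each coordinate in turn.

Otherwise write $P=P'\times[r,r']$ with $r<r'$. The inductive hypothesis gives $P'\times\{r'\}\ext P'\times[r',\infty)$ and $P'\times\{r\}\ext P'\times[r_0,r]$. Two applications of~\parref{lem:cut} give
\[ P\ext P'\times[r,\infty)\ext P'\times[r_0,\infty), \]
and the inductive hypothesis applies to the last polyhedron.
\end{proof}

\begin{proof}[Proof of~\parref{thm:extension}]
We first treat polytopes $Q$, by induction on $k=\dim(P)$. After a monomial change of coordinates, the affine span of $P$ is $\R^k\times\{\text{point}\}$. Choose a product of compact intervals $B\supset P$ in this span. Write $P=B\cap H_1\cap\cdots\cap H_m$, where the $H_j$ are half-spaces whose boundaries do not contain the span. Put $P_j=B\cap H_{j+1}\cap\cdots\cap H_m$.

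Either $P_{j-1}=P_j$, or $P_{j-1}$ is one side of a cut of $P_j$ along the polytope $P_j\cap\partial H_j$, which has dimension less than $k$. By induction and~\parref{lem:cut} we get $P=P_0\ext\cdots\ext P_m=B$. By~\parref{lem:box} we can continue to an orthant containing both $B$ and $Q$. Hence $P\ext Q$.

For general $Q$, first pass from $P$ to a product of compact intervals in the original coordinates, and then apply~\parref{lem:box}.
\end{proof}

\section{Algebraic functions on a polydisc}\label{sec:polydisc}

\para
This section has two steps. We approximate analytic solutions of polynomial equations by algebraic functions. Then we show that on a polydisc an algebraic function becomes rational \emph{along a given divisor} after a small automorphism.

For the first step we use Popescu's theorem in the following form: if $R\to A$ is a regular homomorphism of noetherian rings, then $A$ is a filtered colimit of standard smooth $R$-algebras \cite[Tags 07GC, 07CI]{Stacks}.

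\begin{lem}\label{lem:nash}
Let $P$ be standard, let $X\subset\A^N_K$ be a closed subscheme, let $a\in X(A_P)$, and let $\epsilon>0$. There are an \'etale $R_P$-algebra $E$, an $R_P$-homomorphism $E\to A_{P^\delta}$ for some $\delta$, and a point of $X(E)$ whose image in $X(A_P)$ is within $\epsilon$ of $a$.
\end{lem}

\begin{proof}
Write $R=R_P$ and $A=A_P$. For a maximal ideal $\fm\subset A$, the composite $R_{\fm\cap R}\to A_\fm\to\hat A_\fm$ is the completion of an excellent local ring, so it is regular. Hence $R\to A$ is regular \cite[Theorem~32.1]{Mat}. Therefore $a$ comes from a point of $X(B)$ under an $R$-homomorphism
\[ B=R[z_1,\ldots,z_c,w_1,\ldots,w_d]/(F_1,\ldots,F_c)\longrightarrow A, \]
where $\partial F/\partial z$ is invertible over $B$.

Approximate the images of $z$, $w$ and $(\partial F/\partial z)^{-1}$ by $z'$, $w'$ and $J$ with entries in $R$. Put $\Phi(\zeta)=\zeta-JF(z'+\zeta,w')$. The coefficients of $\Phi$ have $|\cdot|_P$ less than some $C\ge1$ that is independent of these approximations. Given $0<\theta<1/(2C)$, we can make the constant coefficients less than $\theta$ and the linear ones less than $1/2$.

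These strict inequalities also hold on some $P^\delta$. So $\Phi$ is a contraction of the ball of radius $\theta$ in $A_{P^\delta}^c$, and it has a fixed point $\zeta$. The matrix $1-\Phi'(\zeta)$ is invertible, hence so is $J$, and thus $F(z'+\zeta,w')=0$. Take $E=B/(w-w')$ and $z\mapsto z'+\zeta$. The resulting point tends to $a$ as the approximations improve and $\theta\to0$.
\end{proof}

\begin{defn}
A pair $(h,z)\in A_P\times A_P^m$ with $h\ne0$ is \emph{rational} if the ideal $hA_P$ is generated by elements of $R_P$ and $z$ is congruent modulo $h$ to an element of $(A_P^\rat)^m$.
\end{defn}

\begin{prop}\label{prop:polydisc}
Let $R=K[x_1,\ldots,x_n]$ and $A=K\angles{x_1,\ldots,x_n}$. Let $E$ be an \'etale $R$-algebra with an $R$-homomorphism $E\to A$. Let $(h,z)\in A\times A^m$ come from $E$, with $h\ne0$. Then there are small automorphisms $\gamma$ of arbitrarily small size such that $(\gamma^*)^{-1}(h,z)$ is rational.
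\end{prop}

\begin{proof}
We use the same letters for $h,z$ and their chosen preimages in $E$. Passing to a connected component, we may assume that $E$ is a domain. It is algebraic over $R$, so there is a nonzero $f\in hE\cap R$. Make the substitution $x_i\mapsto x_i+x_n^{N^i}$ for $i<n$, with $N$ large; this is an isometric automorphism of $A$ preserving $R$. Then $f$ is a scalar multiple of a monic polynomial in $x_n$, and it is also $x_n$-distinguished in $A$ \cite[\S5.2.4]{BGR}. Put $R'=K[x_1,\ldots,x_{n-1}]$ and $A'=K\angles{x_1,\ldots,x_{n-1}}$.

\textbf{Step 1: separating the branches.} The algebra $E/h$ is quasi-finite over $R/f$, which is finite over $R'$. By Zariski's main theorem there is a finite $R/f$-algebra $C$ with an open immersion $\Spec(E/h)\to\Spec(C)$. The map
\[ C':=C\otimes_{R'}A'\longrightarrow A/h \]
is surjective, since $A'[x_n]\to A/f$ is surjective by Weierstrass division. At a maximal ideal of $A/h$, the rings $R$, $E$ and $A$ have the same completion. Hence so do $C$, $E/h$ and $A/h$. So do $C$ and $C'$, because this holds for $R'$ and $A'$. Our surjection is therefore an isomorphism on completed local rings at all closed points of $\Spec(A/h)$. It follows that
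\[ C'=(A/h)\times C'' \]
for some finite $A'$-algebra $C''$. The factor $C''$ represents the unwanted branches.

\textbf{Step 2: moving them away.} Fix $c\in K$ with $|c|>1$. The image of $C$ is dense in $C'$, so we can choose $\xi\in C$ close to $(x_n,c)$. Then $|\xi|>1$ everywhere on $\Sp(C'')$. By the open mapping theorem, the image of $\xi$ in $A/h$ is the class of $x_n+a$ with $a\in A$ as small as we like. Let $\gamma$ be the small automorphism $x_n\mapsto x_n+a$. Let $\psi:R\to C$ be the $R'$-homomorphism $x_n\mapsto\xi$, which is finite. We have
\begin{equation}\label{eq:branch}
C\otimes_{R,\psi}A=C'\angles{x_n}/(x_n-\xi)=A/h,
\end{equation}
since the middle term is the algebra of the subdomain $\{|\xi|\le1\}$ of $\Sp(C')$. Under this identification, the map from $C$ is the given one, and the map from $A$ is $\gamma^*$ followed by reduction modulo $h$.

\textbf{Step 3: rationality.} By flatness and~\eqref{eq:branch}, the ideal $(\gamma^*)^{-1}(hA)$ is generated by $\ker\psi\subset R$. Let $\mathfrak j\subset C$ define the complement of $\Spec(E/h)$. By~\eqref{eq:branch}, the finite $R$-modules $\coker\psi$ and $C/\mathfrak j$ vanish after tensoring with $A$. By~\parref{lem:basic} they are annihilated by some $s\in R\cap A^\times$. Thus $\psi$ induces a surjection
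\[ R[1/s]\longrightarrow C[1/\psi(s)]=(E/h)[1/\psi(s)]. \]
Lift $z$ to $z'\in R[1/s]^m$. Mapping to $A/h$ gives $\gamma^*z'\equiv z\pmod h$, as required.
\end{proof}

\section{A Runge theorem for rational varieties}\label{sec:runge}

\para
We now prove~(\ref{par:first},i), in a slightly more general form. Throughout this section $P$ is a polytope or an orthant. If $X\subset\A^N_K$ is a closed subscheme, then $X(A_P)\subset A_P^N$ is the set of analytic maps $U_P\to X^\an$, with the topology of uniform convergence.

\begin{thm}[Runge theorem]\label{thm:runge}
Let $X\subset\A^N_K$ be a closed subscheme and let $a\in X(A_P)$. Suppose that the restriction of $a$ to $\Spec(\Frac A_P)$ factors through a $K$-morphism $V\to X$, where $V$ is an open subscheme of an affine space. Then $a$ lies in the closure of $X(A_P^\rat)$.
\end{thm}

\begin{rem}
Some rationality hypothesis is necessary. If $a$ is an open immersion of a polydisc into a smooth variety $X$, then a nearby rational map is dominant, so $X$ is unirational. The next proposition, by contrast, concerns maps from a divisor and makes no assumption on the target.
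\end{rem}

\begin{prop}\label{prop:pairs}
Let $F_1,\ldots,F_k\in K[t_1,\ldots,t_m]$. The rational pairs are dense in
\[ \cS(P)=\{(h,z)\in A_P\times A_P^m: h\ne0,\ F_j(z)\in hA_P\text{ for all }j\}. \]
\end{prop}

\begin{proof}
Let $(h,z)\in\cS(P)$. Applying~\parref{lem:nash} to the equations $F_j(z)=hq_j$, we may assume that $(h,z)$ comes from a solution in an \'etale $R_P$-algebra mapping to some $A_{P^\delta}$. Automorphisms of $A_P$ preserve $\cS(P)$, because the $F_j$ have coefficients in $K$. So if $P$ is an orthant, the assertion follows from~\parref{prop:polydisc} and~\parref{par:small}.

Let $P$ be a polytope, and let $W=V(F_1,\ldots,F_k)$. Then $D=(V(h),z)$ is a marked divisor on $U_{P^\delta}$. Choose an orthant $Q\supset P$. By~\parref{thm:extension} there are small automorphisms $\gamma$, of arbitrarily small size, such that $\gamma(D)|_{U_P}$ extends to $U_Q$. The Tate algebra is factorial, so the extension is given by some $(\tilde h,\tilde z)\in\cS(Q)$. Thus
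\[ (\gamma^*)^{-1}(h,z)=(u\tilde h,\ \tilde z+\tilde hb)\qquad\text{with }u\in A_P^\times,\ b\in A_P^m. \]
The map $\cS(Q)\to\cS(P)$ given by $(h_1,z_1)\mapsto(uh_1,z_1+h_1b)$ is continuous and carries rational pairs to rational pairs. By the case of an orthant, $(\gamma^*)^{-1}(h,z)$ is a limit of rational pairs in $\cS(P)$. Letting the size of $\gamma$ tend to zero, we find that $(h,z)$ is such a limit too.
\end{proof}

\begin{proof}[Proof of~\parref{thm:runge}]
We may shrink $V$ to a principal open set. Write the given point of $V(\Frac A_P)$ as $(z_1/z_0,\ldots,z_m/z_0)$ with $z_i\in A_P$, and clear denominators. We obtain polynomials $G_0,\ldots,G_N\in K[t_0,\ldots,t_m]$ such that $(G_1/G_0,\ldots,G_N/G_0)$ maps $\{G_0\ne0\}$ into $X$, and such that
\[ h:=G_0(z)\ne0,\qquad G_j(z)=ha_j\quad(1\le j\le N). \]
By~\parref{prop:pairs} there are rational pairs $(h',z')$ tending to $(h,z)$ with $G_j(z')=h'q_j'$ for $0\le j\le N$, where $q'_j\in A_P$.

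By definition $z'=z''+\sum g_ic_i$, where $z''$ has entries in $A_P^\rat$, the $g_i$ lie in $h'A_P\cap R_P$, and $c_i\in A_P^{m+1}$. Replacing the $c_i$ by nearby elements of $R_P^{m+1}$ does not change $z'$ modulo $h'$. So we may assume that $z'$ itself has entries in $A_P^\rat$.

By~(\ref{lem:basic},i) we have $q_0'\to1$ and $q_j'\to a_j$. Eventually $q'_0$ is a unit, and then
\[ a_j':=G_j(z')/G_0(z')=q_j'/q_0' \]
is both rational and analytic. The points $a'\in X(A_P^\rat)$ tend to $a$.
\end{proof}

\begin{cor}
Every bounded complex of finite free $A_P$-modules is a limit of complexes whose differentials have entries in $R_P$ and have the same generic ranks.
\end{cor}

\begin{proof}
We parametrize the differentials $d_1,d_2,\ldots$ successively over $\Frac A_P$. Fix a nonzero minor of $d_i$ of maximal order. Then $d_id_{i+1}=0$ expresses some rows of $d_{i+1}$ rationally in terms of $d_i$ and the remaining rows. The remaining rows form an arbitrary matrix of the prescribed rank. Such a matrix is freely and rationally parametrized by the rows and columns passing through a nonzero minor of maximal order. Hence~\parref{thm:runge} applies. Finally multiply each differential by a denominator close to $1$, using~(\ref{lem:basic},iii).
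\end{proof}

\section{Continuity of initial degenerations}\label{sec:continuity}

\para\label{par:initial}
This section extends Rabinoff's local continuity of roots \cite[\S10]{Rab} to arbitrary ideals, in a form that is uniform over a polytope $P$.

Let $L$ be a complete valued extension of $K$, let $\xi\in U_P(L)$, and write $L\angles{t^{\pm1}}$ for the algebra of the unit torus $U_{\{0\}}$ over $L$. For $g\in A_P$ put $g_\xi=g(\xi t)\in L\angles{t^{\pm1}}$. Then $|g_\xi|=|g|_{\trop\xi}\le|g|_P$. The homomorphism $g\mapsto g_\xi$ is flat: it is an extension of the ground field \cite[Lemma~2.1.2]{Ber} followed by restriction to an affinoid subdomain.

If $\fa\subset A_P$ defines $Y\subset U_P$, let $\fa_\xi\subset L\angles{t^{\pm1}}$ be the extended ideal and put $\fa_\xi^\circ=\fa_\xi\cap\sO_L\angles{t^{\pm1}}$. The reduction of $\fa_\xi^\circ$ defines the \emph{initial degeneration} $\inn_\xi(Y)$, a closed subscheme of the torus over the residue field of $L$. It is nonempty exactly when $Y_L$ meets $\trop^{-1}(\trop\xi)$. For $Y=X^\an\cap U_P$ it is the usual initial degeneration $\inn_\xi(X)$.

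\begin{thm}\label{thm:continuity}
Let $f$ be a row of generators of an ideal $\fa\subset A_P$, and let $S$ be a matrix whose columns generate the syzygies of $f$. Let $0\ne\varpi\in\fm_K$. There is $\epsilon>0$ with the following property. Suppose that
\[ |f-f'|_P\le\epsilon,\qquad|S-S'|_P\le\epsilon,\qquad f'S'=0, \]
and let $\fa'$ be the ideal generated by $f'$. Then $\fa_\xi^\circ$ and $\fa_\xi'^\circ$ have the same image modulo $\varpi$, for all $L$ and all $\xi\in U_P(L)$.
\end{thm}

The proof rests on a uniform open mapping theorem. We deduce it from formal flattening \cite[Theorem~4.1]{BL2}. That theorem concerns a coherent module on a quasi-compact admissible formal scheme over a quasi-compact admissible base. If the module is flat over the base on rigid generic fibers, then after an admissible blow-up of the base its pullback modulo $\varpi$-torsion is flat.

\begin{lem}\label{lem:uniform}
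Let $\phi$ be a matrix over $A_P$. There is a constant $C$ such that, for all $L$ and $\xi$, every $g$ in the image of $\phi_\xi$ has a preimage of norm at most $C|g|$.
\end{lem}

\begin{proof}
Choose an admissible $\sO_K$-algebra $A_0$ with generic fiber $A_P$. After scaling, the matrix $\phi(xt)$ has entries in $A_0\angles{t^{\pm1}}$. Let $M$ be its cokernel. The map $(x,t)\mapsto(x,xt)$ is an open immersion $U_P\times U_{\{0\}}\to U_P\times U_P$, and the generic fiber of $M$ is the pullback of $\coker\phi$ from the second factor. It is therefore flat over the first factor.

By flattening, some admissible blow-up of $\Spf(A_0)$ has a finite affine cover by charts $\Spf(B)$ on which the quotient $N$ of $M\otimes B\angles{t^{\pm1}}$ by its $\varpi$-torsion is $B$-flat. The torsion is finitely generated \cite[\S1]{BL1}, so a single power $\varpi^c$ annihilates it on all charts.

A point $\xi$ extends to a homomorphism $B\to\sO_L$ for some chart. The module $N\otimes\sO_L\angles{t^{\pm1}}$ is finitely presented and is flat modulo every power of $\varpi$, so it is $\sO_L$-flat \cite[Lemma~1.6]{BL1}. Let $g$ lie in the image of $\phi_\xi$; by scaling we may take $|g|=1$. Its class in $N\otimes\sO_L\angles{t^{\pm1}}$ is torsion, hence zero. So $\varpi^cg$ has a preimage of norm at most $1$.
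\end{proof}

\begin{proof}[Proof of~\parref{thm:continuity}]
Let $C\ge1$ satisfy~\parref{lem:uniform} for both $f$ and $S$, and put $\epsilon=|\varpi|/C$. We fix $\xi$ and omit it from the notation for matrices. By flatness, $\ker f$ is the image of $S$ over $L\angles{t^{\pm1}}$.

If $g\in\fa_\xi^\circ$, then $g=fh$ with $|h|\le C$, and $|g-f'h|\le|\varpi|$. This gives one inclusion.

For the other, let $g'=f'h\in\fa_\xi'^\circ$. It suffices to show that $h$ can be chosen with $|h|\le C$, since then $|g'-fh|\le|\varpi|$. Suppose $|h|>C$. We have $|fh|\le\max(1,\epsilon|h|)$, so $fh=fh_1$ with $|h_1|\le\max(C,|\varpi||h|)$. Then $h-h_1=Sk$ with $|k|\le C|h|$. The vector
\[ h_2=h-S'k=h_1+(S-S')k \]
satisfies $f'h_2=g'$ and $|h_2|\le\max(C,|\varpi||h|)$. Finitely many repetitions give the required $h$.
\end{proof}

\section{Application: analytic tropical varieties are algebraic}\label{sec:tropical}

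\para
We can now prove~(\ref{par:first},ii). Recall that for a closed analytic subspace $Y\subset U_P$, the set $\Trop(Y)$ is the closure of $\trop(Y)$ in $P$. Tropical multiplicities are defined in terms of initial degenerations, so the theorem preserves them as well.

\begin{thm}\label{thm:main}
Let $P$ be a polytope, let $f_1,\ldots,f_s\in A_P$, let $\epsilon>0$, and let $0\ne\varpi\in\fm_K$. There are Laurent polynomials $g_1,\ldots,g_s$ over $K$ with $|f_i-g_i|_P<\epsilon$ such that
\[ (f_i:i\in I)_\xi^\circ\equiv(g_i:i\in I)_\xi^\circ\pmod\varpi \]
for every $I\subset\{1,\ldots,s\}$, every complete extension $L/K$, and every $\xi\in U_P(L)$. In particular, if $Y_I=V(f_i:i\in I)\subset U_P$ and $X_I=V(g_i:i\in I)\subset T$, then:
\begin{enumerate}
\item $\inn_\xi(Y_I)=\inn_\xi(X_I)$ for all $\xi$;
\item $\Trop(Y_I)=\Trop(X_I)\cap P$;
\item for every $v\in P\cap\Gamma^n$, the spaces $Y_I\cap U_{\{v\}}$ and $X_I^\an\cap U_{\{v\}}$ have the same length, finite or infinite.
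\end{enumerate}
\end{thm}

\begin{proof}
We may assume that all $f_i$ are nonzero. For nonempty $I$ let $f_I$ be the row $(f_i)_{i\in I}$, and choose a matrix $S_I$ whose columns generate its syzygies. Regard $(f,(S_I)_I)$ as an $A_P$-point of the affine scheme defined by the equations $f_IS_I=0$. Where $f_1\cdots f_s\ne0$, these equations express one row of each $S_I$ in terms of $f$ and the other rows. That locus is thus an open subscheme of an affine space, and it contains the image of the generic point.

By~\parref{thm:runge} there are arbitrarily close solutions $(f',(S'_I)_I)$ over $A_P^\rat$. Multiplying $f'$ by a common denominator close to $1$ gives Laurent polynomials $g_i$ with $g_IS_I'=0$. The congruences, and hence~(i), follow from~\parref{thm:continuity}.

By~(i), the sets $\trop(Y_I)$ and $\trop(X_I^\an)\cap P$ are equal. The Bieri--Groves theorem says that $\Trop(X_I)$ is a finite union of integral $\Gamma$-affine polyhedra, and $\trop(X_I^\an)$ is its set of $\Gamma$-rational points \cite[Chapter~3]{MS}. So~(ii) follows by taking closures. For~(iii), choose $\xi$ over a finite extension with $\trop\xi=v$. If an admissible $\sO_L$-algebra has finite generic fiber or finite special fiber, then it is finite and free. Hence both lengths equal the length of the common initial degeneration.
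\end{proof}

\begin{rem}
Take $s=n$. At an isolated point of $\bigcap\Trop(f_i)$ in the interior of $P$, part~(iii) recovers the reduction of the theorem of the Newton polygon \cite[Theorem~11.7]{Rab} to Laurent polynomials. Along a component of positive dimension, the valuations of the zeros are not determined by the $\Trop(f_i)$, and one asks which configurations can occur \cite[\S12]{Rab}, \cite{Mor}. Theorem~\parref{thm:main} shows that inside a polytope the answer is the same for series as for polynomials, even when the zero scheme has excess components.
\end{rem}

\begin{cor}[Lifting proper intersections]\label{cor:lifting}
Let $Y_1,Y_2\subset U_P$ be closed analytic subspaces, and let $v\in\Trop(Y_1)\cap\Trop(Y_2)$ lie in the interior of $P$. Suppose that near $v$ each $\Trop(Y_i)$ has pure dimension $d_i$, and that their intersection has pure dimension $d_1+d_2-n$. Then $v\in\Trop(Y_1\cap Y_2)$.
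\end{cor}

\begin{proof}
Apply~\parref{thm:main} to generators of both ideals. We get subschemes $X_1,X_2\subset T$ such that $X_1$, $X_2$ and $X_1\cap X_2$ have the same tropicalizations over $P$ as $Y_1$, $Y_2$ and $Y_1\cap Y_2$. Let $X_i'$ be the union of the $d_i$-dimensional components of $X_i$. By the Bieri--Groves theorem, $\Trop(X_i')=\Trop(Y_i)$ near $v$. Osserman and Payne prove the corollary for pure-dimensional subschemes of $T$ \cite[Theorem~1.1]{OP}. So $v\in\Trop(X_1'\cap X_2')\subset\Trop(X_1\cap X_2)$.
\end{proof}

\begin{cor}[Lefschetz principle]\label{cor:lefschetz}
Let $K$ be algebraically closed and let $\Sigma\subset P$ be a finite union of integral $\Gamma$-affine polytopes. If $\Sigma$ is the tropicalization of a closed analytic subspace of $U_P$ over some complete extension of $K$, then $\Sigma=\Trop(X)\cap P$ for a closed subscheme $X\subset T$ over $K$.
\end{cor}

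\begin{proof}
By~\parref{thm:main} there is such an $X$ over an extension $L$, which we may take algebraically closed. Fix the supports of its equations. The condition $\trop(X(L))\cap P=\Sigma\cap\val(L^\times)^n$ is a first-order condition on their coefficients, with parameters in $K$. It has a solution in $K$ because the theory of algebraically closed, nontrivially valued fields is model complete~\cite{Rob}.
\end{proof}

\begin{eg}
Let $T^\an/\Lambda$ be a totally degenerate abelian variety and let $Z$ be a closed subscheme. The preimage of $Z$ in $T^\an$ has a $\Lambda$-periodic tropicalization~\cite{Gub}. By~\parref{thm:main}, on any given polytope it agrees, with multiplicities, with the tropicalization of a closed subscheme of $T$. So every obstruction to realizability in a torus that is supported in a bounded region is also an obstruction in totally degenerate abelian varieties.
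\end{eg}

\section{Non-convex and unbounded regions}\label{sec:counter}

\para
Finally we show that~\parref{thm:main} needs both the convexity and the boundedness of $P$.

\begin{eg}\label{eg:nonconvex}
Let $\Pi\subset\R^2$ be the boundary of the square $[-\delta,\delta]^2$. Then $\{x_2=1,\ \val x_1=\delta\}$ is a closed analytic subspace of $\trop^{-1}(\Pi)$. An algebraic curve with the same initial degenerations over $\Pi$ would have a tropicalization with exactly one edge leaving the square. This contradicts the balancing condition.
\end{eg}

\para
The Runge theorem does hold on a polydisc, and~\parref{thm:main} applies on every polytope in the orthant. The obstruction comes from points near the boundary divisor, whose initial degenerations detect exact equations among the coefficients.

Fix an integer $\ell\ge3$ that is invertible in $K$. Let $a=\pi t$, with $\pi\in K^\times$ so small that $b=(1-a^\ell)^{1/\ell}$ lies in $1+\fm_K\sO_K\angles t$. Put $\mathcal C=\{a^i,b^i:0\le i\le\ell\}$. Let $L_1,\ldots,L_m$ be the following linear forms in $p,q,r$ over $K\angles t$:
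\[ p,\quad q,\quad r,\quad p-q-r,\qquad q-cp,\quad r-cq,\quad r-cp\qquad(c\in\mathcal C). \]
In the closed unit polydisc $\B^{m+1}$ with coordinates $t,z_1,\ldots,z_m$, let $Y$ be defined by the equations $z_j=L_j(z_1,z_2,z_3)$. It is isomorphic to $\B^4$. We define $\inn_\xi(Y)$ as in~\parref{par:initial}, for points $\xi\in\B^{m+1}(L)$ with nonzero coordinates.

\begin{thm}\label{thm:counter}
There is no closed subscheme $X\subset\G_m^{m+1}$ with $\inn_\xi(X)=\inn_\xi(Y)$ for all such $\xi$.
\end{thm}

\begin{proof}
Suppose that $X$ exists. We may assume that $K$ is algebraically closed.

\textbf{Step 1: passing to the tangent cone.} Let $\fb$ be the ideal of $X$, and let $X_0$ be defined by the parts of lowest degree in $z$ of the elements of $\fb$. For fixed $(\tau,\zeta)\in(K^\times)^{m+1}$ and $|\lambda|$ sufficiently small we have
\[ \inn_{(\tau,\zeta)}(X_0)=\inn_{(\tau,\lambda\zeta)}(X). \]
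Indeed, the corresponding identity holds for the initial form of each single element of $\fb$. One inclusion of ideals then follows from finite generation. The other follows from the existence of a finite universal Gr\"obner basis for the polynomial ideal $\fb$ \cite[\S2.5]{MS}.

The equations of $Y$ are homogeneous in $z$. So for $|\tau|\le1$ and all $\zeta$, the scheme $X_0$ has the same initial degenerations as the subspace of $\B^1\times\A^{m,\an}$ defined by those equations.

\textbf{Step 2: the generic fiber is linear.} Let $F=K(t)$, and let $X_F\subset\G_{m,F}^m$ be the generic fiber of $X_0$. For $0<|\tau|\le1$ let $F_\tau\supset K\angles t$ be the completion of $F$ for the Gauss norm of radius $|\tau|$. Let $\Lambda_\tau\subset F_\tau^m$ be the three-dimensional linear space parametrized by the $L_j$.

An initial degeneration over $F_\tau$ at $\zeta$ is obtained from the one at $(\tau,\zeta)$ by taking the generic fiber over the first coordinate. This is because the reduction of $g/d$, for $d\in K[t]$ of norm one, is the quotient of the reductions. Hence, over $F_\tau$, the schemes $X_F$ and $\Lambda_\tau\cap\G_m^m$ have the same tropicalization and the same multiplicities.

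These data determine dimension and degree \cite[\S\S3.3, 3.6]{MS}. So $X_F$ has a unique three-dimensional component, and it has degree one. This component is invariant under scaling, so it is open in a linear subspace $\Lambda\subset F^m$. We have $\Trop(\Lambda)=\Trop(\Lambda_\tau)$ over $F_\tau$ for every $\tau$.

Tropicalization commutes with coordinate projections. Therefore the coordinate functions $L_j'$ on $\Lambda$ have the same linearly dependent subsets as the $L_j$. For a minimally dependent triple, the coefficients of the two linear relations have the same absolute values in $F_\tau$ up to a common factor, since the relations define the same tropical hyperplane.

\textbf{Step 3: the incidences force a curve of positive genus.} Use $L_1',L_2',L_3'$ as coordinates $p,q,r$ on $\Lambda$. Up to scalars, the forms corresponding to $q-cp$, $r-cq$, $r-cp$ are $q-c_1p$, $r-c_2q$, $r-c_3p$, with $c_i\in F^\times$. Rescale $q$ and $r$ so that $c_1=c_2=1$ for $c=1$.

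If $c,c',cc'\in\mathcal C$, then $q-cp$, $r-c'q$, $r-cc'p$ are dependent, so $c_1c_2'=(cc')_3$. Taking $c=1$ or $c'=1$ shows that $c_1=c_2=c_3$. Call this element $\tilde c$. By induction, the elements attached to $a^i$ and $b^i$ are $\tilde a^i$ and $\tilde b^i$.

The form corresponding to $p-q-r$ lies in the span of $\{q-p,r\}$ and in the span of $\{r-p,q\}$, so it is proportional to $p-q-r$. The forms $p-q-r$, $q-a^\ell p$, $r-b^\ell p$ are dependent, so
\[ \tilde a^\ell+\tilde b^\ell=1\qquad\text{in }K(t). \]
Comparing the triples $\{p,q,q-ap\}$ and $\{p,q,q-p\}$ shows that $|\tilde a|=|a|=|\pi\tau|$ in $F_\tau$ for every $\tau$. Hence $\tilde a$ is not constant. This is impossible, because the Fermat curve of degree $\ell$ has positive genus.
\end{proof}

\end{document}
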